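# Nonnegative polynomials with non-isolated zeros: a proof without pure states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two main theorems of Burgdorf, Scheiderer and Schweighofer give denominator-free certificates for nonnegative polynomials whose zero sets may have any dimension. Their proof uses the theory of pure states on ideals. We prove both theorems at full strength by constructing a certificate at each point with linear algebra and averaging these certificates with a partition of unity. We also prove the classical strictly positive case, so no Positivstellensatz is assumed.

## 1. Introduction

### The theorems

Write $\mathbb R[x]=\mathbb R[x_1,\dots,x_n]$. A *semiring* $S\subset\mathbb R[x]$ contains $0,1$ and is closed under sums and products. An *$S$-module* is a set $M\subset\mathbb R[x]$ with $1\in M$, $M+M\subset M$ and $SM\subset M$. Such a set is *archimedean* if, for every polynomial $p$, it contains $N-p$ for some $N\in\mathbb N$.

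Throughout, $M$ is an archimedean $S$-module, $\mathbb Q_+\subset S$, and $S$ is archimedean or contains all squares. The set
$$K=\{z\in\mathbb R^n: m(z)\ge0\text{ for all }m\in M\}$$
is compact. Fix $f\in\mathbb R[x]$ with $f\ge0$ on $K$, and put $Z=\{z\in K:f(z)=0\}$. Let $J$ be the ideal of all polynomials vanishing on $Z$. It defines the reduced Zariski closure $V$ of $Z$. The normal and tangent spaces of $V$ at $z\in Z$ are
$$W_z=\{\nabla p(z):p\in J\},\qquad T_z=W_z^\perp .$$

**Theorem A** ([BSS, Theorem 7.6]). *Let $g_1,\dots,g_r\in S$ vanish on $Z$, and let $f\in(g_1,\dots,g_r)$. Assume that every $z\in Z$ is a nonsingular point of $V$ and satisfies*
$$\nabla f(z)\cdot v>0\quad\text{whenever } v\notin T_z \text{ and } \nabla g_i(z)\cdot v\ge0\text{ for all }i .$$
*Then $f\in M$.*

**Theorem B** ([BSS, Theorem 7.11]). *Let $S$ contain all squares, so that $M$ is an archimedean quadratic module. Let $V$ be a local complete intersection. Assume that every $z\in Z$ is a nonsingular point of $V$ and satisfies*
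$$\nabla f(z)=0,\qquad D^2f(z)[v,v]>0\quad\text{for all }v\notin T_z .$$
*Then $f\in M$.*

The condition $\mathbb Q_+\subset S$ is a normalization, and it is automatic in Theorem B. For arbitrary $S$, apply Theorem A to $\mathbb Q_+S$ and $\mathbb Q_+M$ to get $Nf\in M$ for some integer $N\ge1$. This is also what [BSS] proves in that case; see the convention in its §1.6. The factor $N$ can be necessary: take $S=M=\{0\}\cup\{p:p(0)\ge1\}$, $f=\frac12$ and $g_1=1$.

### Previous work

The case without zeros is classical. It goes back to Krivine [Kr] and others for semirings, and to Putinar [Pu] and Jacobi [Ja] for quadratic modules.

**Proposition C.** *Every polynomial that is strictly positive on $K$ lies in $M$.*

To my knowledge, the only existing proof of Theorems A and B is the one in [BSS]. It has five parts:

1. the Effros–Handelman–Shen membership criterion, which rests on infinite-dimensional separation and the Krein–Milman theorem (2.5);
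2. the construction of order units in ideals (5.1, 5.3);
3. a multiplicative law for pure states (4.1–4.8);
4. the resulting dichotomy for pure states (4.9–4.12);
5. the identification of pure states of the second type with differential operators (7.3, 7.6, 7.11).

The method is developed further in Schweighofer's notes [Sw2]. Schweighofer and Vargas [SV] make it easier to apply by means of "test states", but still rely on the criterion and the dichotomy.

### What is new

The theorems are those of [BSS], and the contribution here is their proof. It uses none of the five parts above. They are replaced by one observation: the solutions $b$ of a linear equation $f=\sum b_ig_i$ can be averaged with polynomial weights of sum $1$, and the equation remains exact. This gives Lemma 1, which produces the identities
$$f=\sum_i b_ig_i\quad\text{(Theorem A)},\qquad f=\sum_i p_i^2+\sum_{i\le j}c_{ij}(h_i+h_j)^2\quad\text{(Theorem B)},$$
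with all $b_i$ and $c_{ij}$ strictly positive on the whole of $K$. Both theorems thus reduce directly to Proposition C.

Sections 2–4 carry out this reduction, and Section 5 proves Proposition C. The outside tools are Weierstrass approximation, the finite-dimensional Farkas lemma and the Jacobian criterion. Section 6 is independent of the rest. It gives a short proof of the multiplicative law and the dichotomy, which have other uses.

Several ideas have earlier sources. Lemma 1 extends, for polynomial rings, the "Basic Lemma" of Kuhlmann, Marshall and Schwartz [KMS] and Scheiderer's version of it [Sc], which treat $f=1$. Identities $f=\sum b_ig_i$ with $b_i>0$ on $Z$ are the hypothesis of Schweighofer's membership criterion [Sw1]. The commutative algebra in Lemma 2, and the step $f\in J^2$ in Section 4, have counterparts in [BSS]; both are proved here.

## 2. Two lemmas

Let $\mathfrak m_z$ be the ideal of polynomials vanishing at $z\in\mathbb R^n$.

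**Lemma 1 (patching).** *Let $g\in\mathbb R[x]^r$, let $I$ be the ideal generated by its entries, and suppose $f\in I$. Let $\Omega\subset\mathbb R^r$ be open and convex. Suppose that for each $z\in K$ there is $\lambda\in\Omega$ with*
$$\text{(a)}\ \ f(z)=\lambda\cdot g(z)\ne0\qquad\text{or}\qquad\text{(b)}\ \ f-\lambda\cdot g\in\mathfrak m_zI .$$
*Then $f=b\cdot g$ for some $b\in\mathbb R[x]^r$ with $b(K)\subset\Omega$.*

*Proof.* We may assume $K\neq\emptyset$. Condition (a) implies (b), because $p=f-\lambda\cdot g$ then lies in $I\cap\mathfrak m_z$, and
$$p=\Bigl(1-\frac f{f(z)}\Bigr)p+p\,\frac f{f(z)}\in\mathfrak m_zI .$$
Condition (b) says that $f=b\cdot g$ for a polynomial vector $b$ with $b(z)=\lambda$. This vector takes values in $\Omega$ near $z$.

By compactness, there are finitely many solutions $b^{(1)},\dots,b^{(s)}$ of $f=b\cdot g$ such that the relatively open sets $\{z\in K:b^{(j)}(z)\in\Omega\}$ cover $K$. Let $\theta_1,\dots,\theta_s$ be a continuous partition of unity subordinate to this cover. By convexity, $\sum\theta_jb^{(j)}$ maps $K$ onto a compact subset of $\Omega$.

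Approximate $\theta_2,\dots,\theta_s$ uniformly on $K$ by polynomials $p_2,\dots,p_s$. Then $p_1=1-p_2-\dots-p_s$ approximates $\theta_1$. The vector $b=\sum p_jb^{(j)}$ satisfies $b\cdot g=\sum p_jf=f$. If the approximation is close enough, it also satisfies $b(K)\subset\Omega$. ∎

**Lemma 2.** *Let $z\in Z$ be a nonsingular point of $V$. Let $I\subset J$ be an ideal such that the gradients at $z$ of its elements span $W_z$. If $p\in I$ and $\nabla p(z)=0$, then $p\in\mathfrak m_zI$.*

*Proof.* Choose $t_1,\dots,t_c\in I$ whose gradients at $z$ form a basis of $W_z$. They generate $J$ in the local ring $\mathcal O=\mathbb R[x]_{\mathfrak m_z}$. Indeed, by the Jacobian criterion $\mathcal O/(t_1,\dots,t_c)$ is regular of dimension $n-c$, and hence a domain [Ma, Theorems 14.2 and 14.3]. Its quotient $\mathcal O/J\mathcal O$ has the same dimension $\dim T_z=n-c$, so the two rings coincide.

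Thus $qp=\sum a_it_i$ for polynomials $q,a_i$ with $q(z)=1$. Differentiating at $z$ gives $\sum a_i(z)\nabla t_i(z)=0$, so all $a_i(z)=0$. Hence $p=(1-q)p+\sum a_it_i\in\mathfrak m_zI$. ∎

## 3. Proof of Theorem A

We apply Lemma 1 with $I=(g_1,\dots,g_r)$ and $\Omega=(0,\infty)^r$.

Let $z\in K\setminus Z$. The numbers $g_i(z)$ are nonnegative. They are not all zero, since $f\in I$ and $f(z)>0$. So (a) holds with every $\lambda_i$ equal to $f(z)/\sum_jg_j(z)$.

Let $z\in Z$. The vectors $\nabla f(z)$ and $\nabla g_i(z)$ lie in $W_z$. By hypothesis, $\nabla f(z)\cdot v>0$ on the compact set
$$C=\{v\in W_z:\ |v|=1,\ \nabla g_i(z)\cdot v\ge0\text{ for all }i\}.$$
In particular $C$ contains no pair $\pm v$, so the $\nabla g_i(z)$ span $W_z$.

For small $\varepsilon>0$, the vector $\nabla f(z)-\varepsilon\sum\nabla g_i(z)$ still has nonnegative inner product with every $v\in C$. By Farkas' lemma in $W_z$, it is a nonnegative combination of the $\nabla g_i(z)$. Therefore
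$$\nabla f(z)=\sum\lambda_i\nabla g_i(z)\qquad\text{with all }\lambda_i>0 .$$
Lemma 2, applied to $f-\lambda\cdot g$, gives (b).

Lemma 1 now gives $f=\sum b_ig_i$ with all $b_i>0$ on $K$. Proposition C gives $b_i\in M$. Since $g_i\in S$, we get $f\in M$. ∎

## 4. Proof of Theorem B

**Step 1: $f\in J^2$.** It suffices to find, for each maximal ideal $\mathfrak n$, some $q\notin\mathfrak n$ with $q^2f\in J^2$. If $J\not\subset\mathfrak n$, take any $q\in J\setminus\mathfrak n$. Otherwise, since $V$ is a local complete intersection, there are $q\notin\mathfrak n$ and $t_1,\dots,t_c\in J$ with
$$qJ\subset(t_1,\dots,t_c),\qquad \dim\bigl(V\cap\{q\ne0\}\bigr)\le n-c .$$
Write $qf=\sum a_it_i$, and let $z\in Z$ with $q(z)\ne0$. The $c$ vectors $\nabla t_i(z)$ span $W_z$, and $\dim W_z\ge c$ because $z$ is nonsingular. So they are independent. As $f(z)=0$ and $\nabla f(z)=0$, differentiating gives $a_i(z)=0$. Hence each $qa_i$ vanishes on all of $Z$, and $q^2f=\sum(qa_i)t_i\in J^2$.

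**Step 2: a positive definite Gram matrix.** Let $h=(h_1,\dots,h_k)^{\mathsf T}$ be a column of generators of $J$. By Step 1, $f=h^{\mathsf T}Fh$ for a symmetric polynomial matrix $F$. We apply Lemma 1 to the $k^2$ generators $h_ih_j$ of $J^2$ and the open convex set
$$\Omega=\{\Lambda\in\mathbb R^{k\times k}: y^{\mathsf T}\Lambda y>0\text{ for all }y\ne0\}.$$

Let $z\in K\setminus Z$. Then $f(z)>0$, so $h(z)\ne0$, and (a) holds for a positive multiple of the identity matrix.

Let $z\in Z$, and let $H$ be the $k\times n$ Jacobian matrix of $h$ at $z$. Since $h(z)=0$, we have
$$\ker H=T_z,\qquad D^2f(z)[v,v]=2\,(Hv)^{\mathsf T}F(z)(Hv).$$
So $F(z)$ is positive definite on the image of $H$. Let $\Pi$ be the orthogonal projection onto this image, and put $\Pi'=1-\Pi$. Then
$$\Lambda=\Pi F(z)\Pi+\Pi'\in\Omega .$$
The entries of $\Pi'h$ lie in $J$ and have zero gradient at $z$, because $\Pi'H=0$. By Lemma 2 they lie in $\mathfrak m_zJ$. Therefore
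$$f\equiv h^{\mathsf T}F(z)h\equiv(\Pi h)^{\mathsf T}F(z)(\Pi h)+|\Pi'h|^2=h^{\mathsf T}\Lambda h\pmod{\mathfrak m_zJ^2},$$
which is (b).

Lemma 1 gives $f=h^{\mathsf T}Gh$ for a polynomial matrix $G$ with $G(K)\subset\Omega$. Replacing $G$ by $(G+G^{\mathsf T})/2$, we may assume that $G$ is symmetric.

**Step 3: the certificate.** The matrix Positivstellensatz of Scherer and Hol [SH] would now finish the proof, but the scalar case is enough. Let $e_1,\dots,e_k$ be the standard basis of $\mathbb R^k$. The matrices $E_{ij}=(e_i+e_j)(e_i+e_j)^{\mathsf T}$, $i\le j$, form a basis of the symmetric matrices.

Choose $\varepsilon>0$ such that $G-\varepsilon\sum E_{ij}$ is positive definite on $K$. Its positive square root is continuous on $K$. Approximate this square root uniformly by a polynomial matrix $P$, and write
$$G-P^{\mathsf T}P=\sum_{i\le j}c_{ij}E_{ij},\qquad c_{ij}\in\mathbb R[x].$$
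For a close enough approximation, each $c_{ij}$ is close to $\varepsilon$ on $K$, and hence positive there. By Proposition C, $c_{ij}\in M$. Thus
$$f=|Ph|^2+\sum_{i\le j}c_{ij}\,(h_i+h_j)^2\in M.\qquad∎$$

## 5. Proof of Proposition C

This section is included for completeness and uses known ideas. Step 1 is Bernstein's expansion, and Step 2 follows Schmüdgen and Schötz [SS]. For the reduction to a cube in Steps 3 and 4, compare Averkov [Av], who builds on work of Berr, Wörmann and Schweighofer, and Kurdyka and Spodzieja [KS].

**Step 1.** *Let $R\in\mathbb N$ and $p>0$ on $[-R,R]^n$. Then $p$ is a positive linear combination of products of the polynomials $R\pm x_i$. The coefficients can be taken rational if those of $p$ are.*

For $N\ge a$, expanding $y^a(y+(1-y))^{N-a}$ gives
$$y^a=\sum_{j=0}^N\frac{\binom ja}{\binom Na}\binom Njy^j(1-y)^{N-j}.$$
Here $\binom ja/\binom Na=(j/N)^a+O(1/N)$, uniformly in $j$. Write $p$ in the variables $y_i=(R+x_i)/(2R)$ and apply this identity in each variable to each monomial. We get
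$$p=\sum_{j\in\{0,\dots,N\}^n}\gamma_j\prod_i\binom N{j_i}y_i^{j_i}(1-y_i)^{N-j_i},$$
where $\gamma_j$ differs from the value of $p$ at $y=j/N$ by $O(1/N)$, uniformly in $j$. For large $N$, all $\gamma_j$ are positive.

**Step 2.** *We have $q^2+\varepsilon\in S$ for every $q\in\mathbb R[x]$ and every rational $\varepsilon>0$. In particular, $\mathbb R_+\subset S$.*

This is clear if $S$ contains all squares. If $S$ is archimedean, choose $R\in\mathbb N$ with $R\pm q\in S$. Apply Step 1 to the univariate polynomial $t^2+\varepsilon$ and substitute $t=q$.

**Step 3.** *There is a cube $Q=[-R,R]^n$ such that $M$ contains every polynomial that is positive on $Q$.*

By Step 1, it suffices to find a semiring inside $M$ that contains $\mathbb R_+$ and all $R\pm x_i$, for some $R\in\mathbb N$. If $S$ is archimedean, take $S$.

Otherwise $S$ contains the set $\Sigma$ of sums of squares. Choose $\rho\in\mathbb N$ with $\rho-|x|^2\in M$, and take the semiring $\Sigma+\Sigma\cdot(\rho-|x|^2)$. It contains
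$$\rho+1\pm x_i=(\rho-|x|^2)+\sum_{j\ne i}x_j^2+\bigl(x_i\pm\tfrac12\bigr)^2+\tfrac34 .$$

**Step 4.** Let $p>0$ on $K$. The compact set $L=\{z\in Q:p(z)\le0\}$ is disjoint from $K$. So there are $m_1,\dots,m_s\in M$ such that at each point of $L$ some $m_j$ is negative. Put $w_j=\max(-m_j,0)$. For large $N$,
$$p-\sum_j(Nw_j)^2m_j=p+N^2\sum_jw_j^3>0\quad\text{on }Q .$$
Approximate the functions $Nw_j$ closely on $Q$ by polynomials $q_j$, and take a small rational $\varepsilon>0$. Then $p-\sum(q_j^2+\varepsilon)m_j$ is still positive on $Q$, so it lies in $M$ by Step 3. By Step 2, each $(q_j^2+\varepsilon)m_j$ lies in $M$. Hence $p\in M$. ∎

This completes the proofs of Theorems A and B.

## 6. Complement: a short proof of the dichotomy

Nothing above uses this section. In [BSS], the multiplicative law for quadratic modules is obtained from sign properties of the Taylor polynomials of $\sqrt{1-x}$. It also follows from the fact that a convex sequence bounded above is nonincreasing, in the spirit of familiar arguments for moment sequences.

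Let $A$ be any commutative ring and $I\subset A$ an ideal. Let $S\subset A$ be any semiring that is archimedean or contains all squares. Let $C\subset I$ be closed under addition and under multiplication by $S$. Let $u\in C$ be an *order unit*: for each $b\in I$ there is $N\in\mathbb N$ with $Nu-b\in C$. A *state* is an additive map $\varphi:I\to\mathbb R$ with $\varphi\ge0$ on $C$ and $\varphi(u)=1$. It is *pure* if it is not the midpoint of two distinct states.

**Theorem D** ([BSS, 4.1, 4.5 and 4.12]). *Let $\varphi$ be a pure state, and put $\phi(a)=\varphi(au)$. Then*
$$\varphi(ab)=\phi(a)\varphi(b)\qquad(a\in A,\ b\in I).$$
*The map $\phi$ is a ring homomorphism, nonnegative on $\{a:au\in C\}\supset S$. Either $\phi(u)\ne0$ and $\varphi=\phi|_I/\phi(u)$, or $\phi(I)=0$.*

*Proof.* The identity is additive in $a$, and $2A\subset S-S$ in both cases. So we may assume $a\in S$. We claim that, for some integer $N\ge1$,
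$$0\le\varphi(ab)\le N\varphi(b)\qquad\text{for all }b\in C.\tag{$*$}$$

The first inequality is clear. If $S$ is archimedean, choose $N$ with $N-a\in S$. Otherwise choose $N$ with $Nu-au\in C$. Multiplying by powers of $a$ gives $\varphi(a^ku)\le N^k$ by induction. Given $b\in C$, choose $\ell$ with $\ell u-b\in C$. The sequence $c_k=N^{-k}\varphi(a^kb)$ then satisfies
$$c_k\le\ell,\qquad c_k-2c_{k+1}+c_{k+2}=N^{-k-2}\varphi\bigl(a^k(N-a)^2b\bigr)\ge0 .$$
It is convex and bounded above, so $c_1\le c_0$. This proves $(*)$.

Put $\delta(b)=\varphi(ab)-\varphi(au)\varphi(b)$ for $b\in I$, so that $\delta(u)=0$. For $b\in C$, both terms lie in $[0,N\varphi(b)]$ by $(*)$. Hence $\varphi\pm\delta/N$ are states, and purity gives $\delta=0$.

Taking $b=a'u$ in the identity shows that $\phi$ is multiplicative. It is additive, unital and nonnegative on $\{a:au\in C\}$ by definition. Finally, $\phi(b)=\varphi(ub)=\phi(u)\varphi(b)$ for $b\in I$, which gives the two alternatives. ∎
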